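\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title[L\'evy processes with a Kelvin transform]{Classification of L\'evy processes with the inversion property or a Kelvin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all L\'evy processes on $\R^n$, and more generally on connected Lie groups, that have the space inversion property or a Kelvin transform exchanging a point with infinity. In $\R^n$, $n\ge2$, they are the linear images of Brownian motion and of the isotropic stable processes. On Lie groups the list is completed by explicit stable processes on the complex, quaternionic and octonionic Heisenberg groups, with a skewness parameter in the complex case. The inversion and its multiplier are only supposed continuous, and nothing is assumed about the L\'evy triplet. As applications we characterize the sub-Laplacians that have a Kelvin transform and answer a question of Byczkowski on hyperbolic Brownian motion.
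\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the isotropic $\alpha$-stable process in $\R^n$, $0<\alpha\le2$, killed at the origin. Put $I(x)=x/\|x\|^2$ and $h(x)=\|x\|^{\alpha-n}$, and let $\gamma$ be the inverse of the clock $\int_0^t\|X_s\|^{-2\alpha}ds$. Then
\[
(I(X_{\gamma_t}),\,t\ge0)\stackrel{(d)}{=}(X^h_t,\,t\ge0),
\]
where $X^h$ is the Doob $h$-transform of $X$. This identity is due to Yor \cite{Yor} for Brownian motion and to Bogdan and \.Zak \cite{BZ} for $\alpha<2$. It is the probabilistic form of the transformation $f\mapsto h\cdot f\circ I$ of Kelvin and of M.~Riesz \cite{Riesz}.

Alili, Chaumont, Graczyk and \.Zak \cite{ACGZ} called such an identity, with an arbitrary involution $I$, the inversion property (IP). They proved that it always produces a Kelvin transform, and they set out to find the processes that have it. Their examples, and those of \cite{AGZ}, show that the involution need not be spherical and that the process need not be self-similar. There is also a dual inversion property (DIP), in which the dual process appears on the right-hand side \cite{Kyp,ACGZ2}. So the failure of the spherical inversion for a given process proves little, since another involution might work. For instance, one candidate involution for hyperbolic Brownian motion is ruled out in \cite[Section 4.7]{ACGZ}, and the existence question, attributed there to T.~Byczkowski, is left open.

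This paper solves the problem for L\'evy processes on connected Lie groups. We consider inversions that exchange a point with infinity and have continuous characteristics. Theorem \ref{main} states that IP, DIP and the existence of a Kelvin transform are equivalent, and lists the processes for which they hold. Apart from the continuous processes on the line, for which see \cite{AGZ}, they are, in suitable coordinates:
\begin{itemize}
\item the strictly stable processes on $\R$ with jumps of both signs;
\item the isotropic $\alpha$-stable processes on $\R^n$, $n\ge2$, $0<\alpha\le2$;
\item on each complex Heisenberg group, a family with an index $\alpha\in(0,2]$ and a real skewness parameter;
\item on each quaternionic or octonionic Heisenberg group, one process for each $\alpha\in(0,2]$.
\end{itemize}
We assume no symmetry, self-similarity, absolute continuity, irreducibility or transience. The list is unchanged if the inversion is allowed to carry the process to a Doob transform of any other L\'evy process. The inversion always turns out to be the standard one.

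The main content of the theorem is that the list is complete. The generators in it are Knapp--Stein intertwining operators \cite{KS}, and the symmetric ones are known as conformal fractional sub-Laplacians, see e.g.\ \cite{FGMT}. Kor\'anyi \cite{Kor} found the Kelvin transform for second order operators on the Heisenberg group, and Wang \cite{Wang} gave its probabilistic form for the horizontal Brownian motion.

The closest converse results that we know are geometric. Cowling, Dooley, Kor\'anyi and Ricci \cite{CDKR} showed that, among groups of Heisenberg type, the natural inversion gives a Kelvin transform only for the Iwasawa groups of rank one. Cowling and Ottazzi \cite{CO} proved that these are the only Carnot groups with non-affine conformal maps. Freeman and Le Donne \cite{FL} characterized them among homogeneous metric spaces with a metric inversion. From \cite{FL} we borrow the idea that translations and one inversion generate a two-transitive group, to which the classification of Tits and Kramer \cite{Kra} can be applied.

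A L\'evy process comes with no invariant metric or conformal structure, and its L\'evy measure may be singular. Two further steps are therefore needed. In Section \ref{kernels} we show that a Kelvin transform forces the L\'evy measure, or the potential measure of a transient diffusion, to have a continuous positive density. In Section \ref{rigidity} we show that the group preserving the cross-ratio of this density is locally compact, and then we identify the process. Section \ref{setting} contains the definitions and the main statement, and Section \ref{appli} the applications.

\section{Inversion property and Kelvin transform of L\'evy processes}\label{setting}

\subsection{State space and processes}

Let $G$ be a non-compact connected Lie group of dimension $n$, with identity $e$ and left Haar measure $m$. We write $\widehat G=G\cup\{\infty\}$ for its one-point compactification and $G_*=G\setminus\{e\}$. The distance from $e$ to $x$ in a fixed left-invariant Riemannian metric is denoted by $|x|$. Thus $|xy|\le|x|+|y|$ and $|x^{-1}|=|x|$.

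A L\'evy process $X$ on $G$ is a conservative Feller process which is invariant under left translations; see \cite{Liao}. \emph{All L\'evy processes in this paper are supposed non-constant.} The process is determined by its generator $L$ on $C_c^\infty(G)$, given by Hunt's formula. Its L\'evy measure $\nu$ integrates $1\wedge|y|^2$, and we set
\[
Jf(x)=\int f(xy)\,\nu(dy).
\]
Let $P_t$ be the semigroup, $T_F$ the hitting time of a set $F$, $\tau_D$ the exit time from an open set $D$, and $\omega_D^x$ the law of $X_{\tau_D}$ on $\{\tau_D<\infty\}$ under $\p_x$. When $D$ shrinks to $x$, the formulas of Dynkin and of Ikeda--Watanabe give
\begin{equation}\label{dynkin}
\frac{\omega^x_D(f)-f(x)}{\E_x\tau_D}\longrightarrow
\begin{cases}
Lf(x)&\text{if } f\in C_c^\infty(G),\\
Jf(x)&\text{if } f\in C_c(G\setminus\{x\}).
\end{cases}
\end{equation}
Primes refer to a second L\'evy process $X'$ on a group $G'$ of the same kind. A function defined on a subset is extended by zero.

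\subsection{Definitions of IP, DIP and Kelvin transform}

An \emph{inversion} is a homeomorphism $I:\widehat G\to\widehat G'$ with $I(e)=\infty$ and $I(\infty)=e'$. Every homeomorphism that moves $\infty$ takes this form after composition with translations. The next definition restates \cite[Definitions 1 and 4]{ACGZ} for inversions with continuous characteristics. Symmetries such as $x\mapsto-x$, which fix $\infty$, are not counted.

\begin{defi}
Kill $X$ when it hits $e$. We say that $X$ has IP with characteristics $(I,h,v)$ if $I$ is an involutive inversion of $\widehat G$, the functions $h,v$ are positive and continuous on $G_*$, $h$ is excessive, and
\begin{equation}\label{IP}
\big((I(X_{\gamma_t}))_{t\ge0},\p_x\big)\stackrel{(d)}{=}\big((X^h_t)_{t\ge0},\p_{I(x)}\big),\qquad x\in G_*,
\end{equation}
where $\gamma$ is the inverse of $\int_0^tv(X_s)^{-1}ds$. We say that $X$ has DIP if this holds with an $h$-transform of $\widehat X$ on the right-hand side, where $\widehat X$ is the L\'evy process dual to $X$ with respect to right Haar measure.
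\end{defi}

\begin{defi}
Let $O\subset G$ and $O'\subset G'$ be open. A homeomorphism $g:O\to O'$ is a Kelvin map from $X$ to $X'$ if there is a positive continuous function $h$ on $O'$, called its multiplier, such that
\begin{equation}\label{K}
\omega_D^x(f\circ g)=\frac{1}{h(gx)}\,\omega'^{\,gx}_{gD}(hf)
\end{equation}
for all open $D\Subset O$, all $x\in D$ and all Borel $f\ge0$ on $O'$. An inversion is called a Kelvin map if its restriction to $G_*$ is one. The process $X$ has a Kelvin transform if some inversion is a Kelvin map from $X$ to itself.
\end{defi}

Relation \eqref{K} says that $\varphi\mapsto h\cdot\varphi\circ g^{-1}$ sends non-negative regular harmonic functions on $D$ to regular harmonic functions on $gD$. It follows from \eqref{IP}, because a time change does not alter exit positions; this is the argument of \cite[Theorem 1]{ACGZ}. Left translations are Kelvin maps. So are restrictions, inverses and compositions of Kelvin maps.

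\subsection{Iwasawa groups and conformal stable processes}

Let $\K$ be $\R$, $\C$, the quaternions or the octonions, and let $d\ge1$, with $d=1$ for the octonions. The \emph{Iwasawa group} $N=\K^d\times\im\K$ has the product
\[
(z,\zeta)(z',\zeta')=\Big(z+z',\ \zeta+\zeta'+2\im\sum_jz_j\overline{z'_j}\Big).
\]
It is $\R^d$ when $\K=\R$, and a Heisenberg group otherwise. The dilations $\delta_r(z,\zeta)=(rz,r^2\zeta)$ multiply Lebesgue measure by $r^Q$, where $Q=\dim_\R\K^d+2\dim_\R\im\K$. For $x=(z,\zeta)\ne e$ put
\[
q(x)=|z|^2-\zeta,\qquad \|x\|=|q(x)|^{1/2},\qquad \sigma(x)=\big(q(x)^{-1}z,\ -\zeta/|q(x)|^2\big).
\]
In the single case $N=\R$ we take instead $\sigma(z)=-1/z$. We use the following classical facts, see \cite{CDKR,CDKR2}.

\begin{itemize}
\item[(F1)] $\|x^{-1}y\|$ is a complete distance on $N$. The map $\sigma$ is an involutive inversion, its Jacobian has modulus $\|x\|^{-2Q}$, and
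\[
\|\sigma x\|=\|x\|^{-1},\qquad \|(\sigma x)^{-1}\sigma y\|=\frac{\|x^{-1}y\|}{\|x\|\,\|y\|}.
\]
\item[(F2)] The spaces $\widehat N$ are the boundaries of the non-compact symmetric spaces of rank one. Let $\Gamma_N$ be the identity component of the isometry group, acting on $\widehat N$. It is normalized by $\sigma$, and it contains $\sigma$ if $\K\ne\R$. The stabilizer $P$ of $\infty$ consists of the maps $x\mapsto p\,\delta_r(\kappa x)$, where $p\in N$, $r>0$, and $\kappa$ runs over a compact group $M$ of isometric automorphisms. We call $r$ the ratio of such a map.
\item[(F3)] If $N\neq\R$, the orbits of $M$ are the level sets of $(|z|,|\zeta|)$, except that for $\K=\C$ they are the level sets of $(|z|,\zeta)$.
\end{itemize}

Define an angle $\eta$ on $N_*$ by $\eta=\arg q\in[-\pi/2,\pi/2]$ if $\K=\C$, by $\eta=\sgn$ if $N=\R$, and by $\eta=0$ in all other cases. Then $\eta(x^{-1})=\eta(\sigma x)=-\eta(x)$ and
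\begin{equation}\label{angle}
\eta((\sigma x)^{-1}\sigma y)=\eta(x^{-1}y)+\eta(x)-\eta(y).
\end{equation}
On $\R$ this is a check of signs. For $\K=\C$, a direct computation gives $q((\sigma x)^{-1}\sigma y)=q(x^{-1}y)/(\overline{q(x)}q(y))$, so \eqref{angle} holds modulo $2\pi$. The two sides differ by less than $2\pi$ when $x$ is not central, so they agree there, and everywhere by continuity. For $\theta\in\R$ put
\[
k_{s,\theta}(x)=\|x\|^{-s}e^{\theta\eta(x)}.
\]
By (F1) and \eqref{angle},
\begin{equation}\label{model}
k_{s,\theta}((\sigma x)^{-1}\sigma y)=\frac{k_{s,\theta}(x^{-1}y)}{k_{s,\theta}(x^{-1})\,k_{s,\theta}(y)}.
\end{equation}

Let $\nabla$ be the left-invariant gradient in the directions of $\K^d$, called horizontal, and let $\Delta_N$ be the corresponding sum of squares. For $f\in C_c^\infty(N)$ and $\operatorname{Re}s<Q$, let $K_sf(x)=\int f(xy)k_{s,\theta}(y)\,dy$. Writing $y=(z,\zeta)$ and using polar coordinates, we get
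\begin{equation}\label{cont}
\begin{split}
K_sf(x)={}&\int\Big(f(xy)-{\bf1}_{\|y\|<1}\big(f(x)+z\cdot\nabla f(x)\big)\Big)k_{s,\theta}(y)\,dy\\
&+\frac{C_0f(x)}{Q-s}+\frac{C_1\cdot\nabla f(x)}{Q+1-s},
\end{split}
\end{equation}
where $C_0$ and $C_1$ are the integrals of $e^{\theta\eta}$ and $ze^{\theta\eta}$ over the unit sphere. By symmetry $C_1=0$, unless $N=\R$ and $\theta\ne0$. Formula \eqref{cont} continues $K_s$ meromorphically to $\operatorname{Re}s<Q+2$. For $0<\alpha<2$, its value at $s=Q+\alpha$ is
\[
L_{\alpha,\theta}f(x)=\int\big(f(xy)-f(x)-{\bf1}_{\|y\|<1}z\cdot\nabla f(x)\big)k_{Q+\alpha,\theta}(y)\,dy+\frac{C_1\cdot\nabla f(x)}{1-\alpha}.
\]
The last term is absent when $C_1=0$, and the case $\alpha=1$, $C_1\ne0$ is excluded. This operator generates a L\'evy process on $N$. It commutes with $M$ and is homogeneous of degree $\alpha$.

\begin{defi}
A L\'evy process on $N$ is conformal stable of index $\alpha$ if its generator is a positive multiple of one of the following operators:
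\begin{itemize}
\item[(a)] $L_{\alpha,\theta}$, where $0<\alpha<2$;
\item[(b)] $L_{1,0}+b\,\frac{d}{dz}$, $b\in\R$, where $N=\R$ and $\alpha=1$;
\item[(c)] $\Delta_N+b\,\partial_\zeta$, where $N\ne\R$ and $\alpha=2$. Here $\partial_\zeta$ is the unit central vector field and $b\in\R$ if $\K=\C$; this term is absent for the other $\K$.
\end{itemize}
\end{defi}

On $\R^n$, $n\ge2$, these are the isotropic stable processes. On $\R$ they are the strictly stable processes with jumps of both signs.

\subsection{IP for conformal stable processes}

\begin{proposition}\label{suff}
A conformal stable process of index $\alpha$ has IP with characteristics
\[
I=\sigma,\qquad h(x)=\|x\|^{\alpha-Q}e^{-\theta\eta(x)},\qquad v(x)=\|x\|^{2\alpha}.
\]
Here $\theta=0$ in case (b), and $\theta$ depends on $b$ in case (c). The process also has DIP.
\end{proposition}

\begin{proof}
We first show that the generator satisfies
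\begin{equation}\label{cov}
L(h\cdot f\circ\sigma)=h\,v^{-1}\,(Lf)\circ\sigma\quad\text{on }N_*,\qquad f\in C_c^\infty(N_*).
\end{equation}
Let $h_s=\|\cdot\|^{s-2Q}e^{-\theta\eta}$. For $\operatorname{Re}s<Q$, the substitution $y\mapsto\sigma y$ and \eqref{model} give
\[
K_s(h_s\cdot f\circ\sigma)(x)=k_{s,\theta}(x^{-1})\,(K_sf)(\sigma x).
\]
Continuation to $s=Q+\alpha$ proves \eqref{cov} in case (a). In case (b) we have $h=1$, and $d/dz$ satisfies \eqref{cov} by the chain rule.

For (c), Taylor's formula shows that $(2-\alpha)L_{\alpha,\theta}f\to c_\theta\Delta_Nf+b_\theta\partial_\zeta f$ as $\alpha\uparrow2$, uniformly for $f$ in bounded subsets of $C_c^\infty(N)$. Up to fixed factors, $c_\theta$ and $b_\theta$ are the integrals of $|z|^2e^{\theta\eta}$ and $\zeta e^{\theta\eta}$ over the unit sphere; the second one vanishes if $\K\ne\C$. If $\K=\C$ and $\theta\to\pm\infty$, the weight $e^{\theta\eta}$ concentrates at the point $(0,\mp i)$. Hence $b_\theta/c_\theta$ takes every real value, and \eqref{cov} follows in the limit.

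Let $D\Subset N_*$ and take $f_j\in C_c^\infty(N_*)$ with $0\le f_j\uparrow1$ and $f_j=1$ near $\sigma\overline D$. Then $Lf_j\to0$ uniformly on $\sigma D$. By \eqref{cov} and Dynkin's formula, $\E_xh(X_{t\wedge\tau_D})=h(x)$ for $x\in D$. So $h$ is harmonic on $N_*$. By Fatou's lemma and continuity, it is excessive for the killed process.

The process $X^h$ solves the martingale problem for $f\mapsto h^{-1}L(hf)$ on $C_c^\infty(N_*)$. By \eqref{cov} and $v\circ\sigma=1/v$, the process $\sigma(X^h)$ solves it for $vL$. After the time change with clock $\int_0^t v(\sigma X^h_s)\,ds$, it solves it for $L$. Stop this last process when it leaves $D\Subset N_*$. Since $\nu$ has no atoms and is finite at infinity, cut-offs extend the martingale property to $C_c^\infty(N)$ and to the constants. The stopped martingale problem for $L$ has a unique solution \cite[Theorem 4.6.1]{EK}. Letting $D\uparrow N_*$ we obtain \eqref{IP}.

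Finally, let $\iota(z,\zeta)=(\bar z,-\zeta)$ if $\K=\C$, $\iota(z)=-z$ if $N=\R$, and $\iota={\rm Id}$ otherwise. The dual process is $\iota(X)$, and $\iota$ commutes with $\sigma$. Thus DIP holds with the involution $\iota\sigma$ and the function $h\circ\iota$.
\end{proof}

\subsection{The classification}

We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a L\'evy process on a non-compact connected Lie group $G$, other than a continuous process on $\R$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $X$ has IP.
\item[(ii)] $X$ has DIP.
\item[(iii)] $X$ has a Kelvin transform.
\item[(iv)] Some inversion $I:\widehat G\to\widehat G'$ is a Kelvin map from $X$ to some L\'evy process $X'$.
\item[(v)] There are an Iwasawa group $N$ and a diffeomorphism $\Psi:G\to N$, with $\Psi(e)=e$, which turns the left translations of $G$ into isometries of $N$ and $X$ into a conformal stable process.
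\end{itemize}
Moreover, in (iv) the maps $\Psi$ and $\Psi'$ attached to $X$ and $X'$ can be chosen so that $I=\Psi'^{-1}\circ\sigma\circ\Psi$. If $G$ is nilpotent, then $\Psi$ is a group isomorphism.
\end{theorem}

\begin{rem}
The last statement needs nilpotency. The universal cover of the motion group of the plane acts simply transitively by isometries on $\R^3$, so the isotropic stable processes of $\R^3$ are also L\'evy processes on that group.
\end{rem}

The next two sections prove that (iv) implies (v). Until Section \ref{end} we suppose that the inversion $I$ is a Kelvin map from $X$ to $X'$, with multiplier $h$. This hypothesis is symmetric in $X$ and $X'$, and $\dim G'=n$ by invariance of domain.

\section{The kernel attached to a Kelvin transform}\label{kernels}

Our aim is to find positive continuous left-invariant kernels $k$ on $G$ and $k'$ on $G'$, defined off the diagonal, such that
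\begin{equation}\label{kk}
k(x,y)=a(x)\,b(y)\,k'(Ix,Iy),\qquad x,y\in G_*,\ x\ne y,
\end{equation}
for some positive functions $a$ and $b$. By \eqref{dynkin}, $X$ has jumps if and only if some $\omega^x_D$, $x\in D\Subset G_*$, charges $G_*\setminus\overline D$. So either both processes have jumps or both are continuous.

\subsection{Processes with jumps}

\begin{lemma}\label{jumpcov}
Let $g:O\to O'$ be a Kelvin map with multiplier $h$. Let $x\in O$ be such that $J{\bf1}_O(x)>0$ and $J'{\bf1}_{O'}(gx)>0$. Then the limit
\[
\rho(x)=\lim_{D\downarrow x}\frac{\E'_{gx}\tau_{gD}}{\E_x\tau_D}
\]
exists in $(0,\infty)$, it is a continuous function of such $x$, and
\begin{equation}\label{J}
J(f\circ g)(x)=\frac{\rho(x)}{h(gx)}\,J'(hf)(gx)\qquad\text{for all Borel }f\ge0\text{ on }O'.
\end{equation}
\end{lemma}

\begin{proof}
There is a non-negative $f_0\in C_c(O'\setminus\{gx\})$ for which both $J(f_0\circ g)(x)$ and $J'(hf_0)(gx)$ are positive. Divide \eqref{K} by $\E_x\tau_D$ and apply \eqref{dynkin}. With $f=f_0$ this shows that $\rho(x)$ exists. With any $f\in C_c(O'\setminus\{gx\})$ it then gives \eqref{J}, which extends to Borel functions. Formula \eqref{J} for $f_0$ shows that $\rho$ is continuous near $x$.
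\end{proof}

\begin{proposition}\label{jumps}
If $X$ has jumps, then $Jf(x)=\int k(x,y)f(y)\,m(dy)$ with $k$ positive and continuous off the diagonal. The same holds for $X'$, and \eqref{kk} is satisfied.
\end{proposition}

\begin{proof}
We have $J{\bf1}_{G_*}(x)=0$ only if $\nu$ is concentrated at $x^{-1}$. So \eqref{J} holds for $g=I$ at all points of $G_*$ but at most two. Write $A(Ix)=\rho(x)/h(Ix)$.

\emph{Step 1: the tails of $\nu$ and $\nu'$ decay at most exponentially.} Letting $x\to e$ in \eqref{J}, we get for $f\in C_c(G'_*)$
\begin{equation}\label{lim}
\lim_{x'\to\infty}A(x')\,J'f(x')=\mu(f),\qquad\text{where }\mu(f)=\int(f/h)\circ I\,d\nu.
\end{equation}
Choose $f_1\ge0$ with $\mu(f_1)>0$. Then choose $\varepsilon>0$ and $f_2\in C_c(G'_*)$ such that $f_2(py)\ge f_1(y)$ for all $y$ and all $|p|\le\varepsilon$. We have $J'f_2(px')\ge J'f_1(x')$. By \eqref{lim}, there are $C$ and $R$ such that
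\[
A(px')\le CA(x')\qquad\text{for }|p|\le\varepsilon,\ |x'|\ge R.
\]
Every $x''$ with $|x''|\ge R+\varepsilon$ can be written $px'$ with $|p|=\varepsilon$ and $|x'|=|x''|-\varepsilon$: take $p$ on a minimizing geodesic from $e$ to $x''$. By iteration, $A(x')\le C'e^{\lambda_0|x'|}$ for $|x'|\ge R$ and some $\lambda_0>0$. Now \eqref{lim} for $f_1$ gives $\nu'(|y|\ge r)\ge ce^{-\lambda_0r}$ for large $r$.

By symmetry $\nu$ satisfies a similar bound. In particular \eqref{J} has no exceptional points, and there is $\lambda>0$ with $\int_{|y|>1}e^{\lambda|y|}\nu(dy)=\infty$.

\emph{Step 2: existence of the density.} Put $\varphi_j(y)=\min(e^{\lambda|y|},j)$ and
\[
c_j=\int_{|y|>1}\varphi_j\,d\nu,\qquad \Phi_j(x)=\frac1{c_j}\int_{|y|>1}\varphi_j(xy)\,\nu(dy).
\]
Then $c_j\to\infty$, $\Phi_j(e)=1$ and $|\log\Phi_j(px)-\log\Phi_j(x)|\le\lambda|p|$. Along a subsequence, $\Phi_j$ converges locally uniformly to a positive continuous function $\Phi$. Choose $R_j\to\infty$ with $e^{\lambda R_j}/c_j\to0$ and let $\psi_j=c_j^{-1}\varphi_j{\bf1}_{|y|>R_j}$. For $|x|\le R_j-1$,
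\[
0\le\Phi_j(x)-J\psi_j(x)\le c_j^{-1}e^{\lambda R_j}\,\nu(|y|>1).
\]
So $J\psi_j\to\Phi$ locally uniformly.

The functions $f_j=h\cdot\psi_j\circ I^{-1}$ are non-negative and their supports shrink to $e'$. By \eqref{J}, $J'f_j$ converges locally uniformly on $G'_*$ to the positive continuous function $\Phi'=(\Phi\circ I^{-1})/A$. Let $\check m$ be the image of $m'$ under $y\mapsto y^{-1}$, which is a right Haar measure. For $0\le\varphi\in C_c(G'_*)$,
\[
\int f_j(x)\Big(\int\varphi(xy^{-1})\,\nu'(dy)\Big)\check m(dx)=\int\varphi\,J'f_j\,d\check m\longrightarrow\int\varphi\,\Phi'\,d\check m.
\]
The inner integral is continuous at $x=e'$. Taking $\varphi$ for which it is positive there, we see that $\int f_j\,d\check m$ tends to some $c\in(0,\infty)$. Then $c\int\varphi(y^{-1})\,\nu'(dy)=\int\varphi\,\Phi'\,d\check m$ for every $\varphi$. Hence
\[
\nu'(dy)=c^{-1}\Phi'(y^{-1})\,m'(dy).
\]
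By symmetry $\nu$ also has a positive continuous density.

Finally, \eqref{J} at two different points $x$ shows that the image of $m'$ under $I^{-1}$ has a positive continuous density with respect to $m$ on $G_*$. Written in terms of densities, \eqref{J} is then \eqref{kk}.
\end{proof}

\subsection{Diffusions}

Suppose now that $X$ and $X'$ are continuous and that $n\ge2$. Then $L=\frac12\sum_{i\ge1}V_i^2+V_0$ with left-invariant vector fields $V_i$. Let $H$ be the analytic subgroup whose Lie algebra is generated by $V_0,V_1,\dots$. Under $\p_x$ the process stays in $xH$. Let $S$ be the closure of the union of the supports of the laws of $X_t$ under $\p_e$. It is a semigroup. Write
\[
U=\int_0^\infty P_t\,dt,\qquad U^1=\int_0^\infty e^{-t}P_t\,dt,\qquad B_r=\{|x|<r\}.
\]
If $F$ is relatively closed in $G_*$ and $x\in G_*\setminus F$, then
\begin{equation}\label{hit}
\E_x\big[f\circ I(X_{T_F});T_F<T_e\big]=\frac{1}{h(Ix)}\E'_{Ix}\big[(hf)(X'_{T_{IF}});T_{IF}<T_{e'}\big].
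\end{equation}
Indeed, apply \eqref{K} to $f{\bf1}_{IF}$ and $D=O_j\setminus F$, where $O_j\Subset G_*$ increase to $G_*$.

\begin{lemma}\label{diff}
The group $G$ has no non-trivial compact subgroup, $S=H=G$, and $\p_x(T_y<\infty)=0$ for $x\ne y$. Moreover
\begin{equation}\label{blow}
r^{-n}\,U^1(e,B_r)\to\infty\qquad\text{as }r\to0.
\end{equation}
\end{lemma}

\begin{proof}
By the Iwasawa--Malcev theorem, $G$ is homeomorphic to $K\times\R^l$, where $K$ is a maximal compact subgroup and is connected. A neighbourhood of $\infty$ in $\widehat G$ is thus a cone over $K\times S^{l-1}$. The map $I$ shows that $\widehat G$ is a manifold at $\infty$. So $K\times S^{l-1}$ has the homology of a sphere, and $K=\{e\}$. In particular every one-parameter subgroup of $G$ is closed. By Malcev's criterion, every analytic subgroup is then closed; see \cite[Chapter 14]{HN} for these facts. Thus $H$ is closed and $S\subset H$. Also $S$ is not compact, since a compact subsemigroup of a group is a subgroup.

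In exponential coordinates and under $\p_e$, the variable $r^{-1}X_{r^2t}$ converges in law as $r\to0$ to $W_t=\sum_{i\ge1}W^i_tV_i$, where the $W^i$ are independent Brownian motions. By Fatou's lemma,
\[
\liminf_{r\to0}r^{-2}\,U^1(e,B_r)\ge\int_0^\infty\p(|W_t|<1)\,dt.
\]
The integral is positive, and it is infinite if $n=2$. This proves \eqref{blow}.

If $H=G$, H\"ormander's theorem \cite{Hor} shows that $U^1(x,\cdot)$ has a smooth density away from $x$. For $x\ne e$ we then get
\[
\E_x(e^{-T_e})\,U^1(e,B_r)\le U^1(x,B_r)=O(r^n),
\]
so $T_e=\infty$ a.s. If $H\ne G$, then $T_e=\infty$ a.s.\ for $x\notin H$. In both cases this holds for a dense set of $x$. For such $x$, apply \eqref{hit} with $f=1$ and $F=G\setminus B_R$, $R>|x|$. The left-hand side is positive because $S$ is not compact. So $X'$, started at $Ix$, reaches every neighbourhood of $e'$ with positive probability, that is, $(Ix)^{-1}\in S'$. Hence $S'=G'$. By symmetry $S=G$, and therefore $H=G$.
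\end{proof}

As $S=G$, the usual dichotomy holds. Either $X$ is recurrent, and then it a.s.\ hits every ball from every starting point. Or $X$ is transient, and then $X_t\to\infty$ a.s.\ and $\sup_xU(x,B)<\infty$ for compact $B$.

\begin{lemma}\label{rec}
If $X$ or $X'$ is recurrent, then in suitable linear coordinates $G=G'=\R^2$, both processes are Brownian motions, and $I=\sigma$.
\end{lemma}

\begin{proof}
Say $X'$ is recurrent. By Baldi's theorem \cite{Baldi}, a connected Lie group carrying an adapted recurrent random walk has polynomial growth of degree at most two. A connected Lie group of polynomial growth without compact subgroups is simply connected and solvable, and its degree of growth is at least its dimension \cite{Bre}. So $n=2$. The non-abelian group of dimension two has exponential growth, hence $G'=\R^2$. Being recurrent, $X'$ has no drift, and it is a non-degenerate Brownian motion.

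By \eqref{K} with $f=1$, the function $h$ is positive and harmonic on the punctured plane, hence constant. By \eqref{hit}, $X$ is recurrent too, so it is also a planar Brownian motion. Composition with $I$ preserves harmonic functions, so $I$ is holomorphic or antiholomorphic. It is a bijection of $\C\setminus\{0\}$ exchanging the ends. Therefore $I(z)=c/z$ or $c/\bar z$, which is $\sigma$ followed by a linear similarity.
\end{proof}

Now let both processes be transient. The process leaves its starting point at once and never returns. By H\"ormander's theorem, $U(x,dy)=u(x,y)\,m(dy)$ with $u$ left-invariant and smooth off the diagonal. We need a version of B\^ocher's theorem.

\begin{lemma}\label{bocher}
Let $f\ge0$ be continuous outside a finite set $E$, and let $y\in E$. Suppose that, for all $F$ in some base of compact neighbourhoods of $y$,
\begin{equation}\label{pole}
f(x)=\E_x[f(X_{T_F});T_F<\infty],\qquad x\notin F\cup E.
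\end{equation}
Then $f=c\,u(\cdot,y)$ outside $E$, for a constant $c\ge0$.
\end{lemma}

\begin{proof}
We may take $y=e$. For small $F$, \eqref{pole} shows that $f(x)\le C_F\,\p_x(T_F<\infty)$ off $F$ and that $f(X_{t\wedge T_F})$ is a martingale. Let $F$ shrink to $e$. Since points are not hit, Fatou's lemma gives $P_tf\le f$ off $E$. Hence $U^1f\le f$ off $E$. For some $x\notin E$ the density of $U^1(x,\cdot)$ is positive at $e$, so $f$ is integrable near $e$.

Let $\varphi\in C_c^\infty(G)$ be a probability density and put $f_\varphi(x)=\int\varphi(p)f(p^{-1}x)\,m(dp)$. This function is smooth. By left invariance it has three properties. First, $P_tf_\varphi\le f_\varphi$, so $\psi=-Lf_\varphi\ge0$. Second, $f_\varphi$ has the mean value property near each point outside $\supp\varphi$, so $\supp\psi\subset\supp\varphi$. Third, $f_\varphi(x)\le C\,\p_x(T_{F_1}<\infty)$ for the compact set $F_1=(\supp\varphi)F$, so $P_tf_\varphi\to0$ as $t\to\infty$. It\^o's formula now gives
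\[
f_\varphi(x)=\int u(x,p)\,\psi(p)\,m(dp).
\]
Let $\supp\varphi$ shrink to $e$. Evaluating at some $x_0\notin E$ with $u(x_0,e)>0$, we see that $\int\psi\,dm$ converges to a finite constant $c$. Then $f(x)=c\,u(x,e)$ for all $x\notin E$.
\end{proof}

\begin{proposition}\label{green}
If $X$ and $X'$ are transient diffusions, then $k=u$ and $k'=u'$ are positive and satisfy \eqref{kk}.
\end{proposition}

\begin{proof}
In \eqref{hit} take $f=1$ and $F=G\setminus B_R$. The left-hand side equals $1$. So $h$ satisfies \eqref{pole} for $X'$ at the point $e'$, and $h=c\,u'(\cdot,e')$. Hence $u'>0$, and by symmetry $u>0$.

Fix $y\in G_*$. By the strong Markov property, $U\psi$ satisfies \eqref{pole} for a given $F$ whenever $\supp\psi\subset F$. Letting $\psi$ tend to the unit mass at $y$, we see that $u(\cdot,y)$ satisfies \eqref{pole}. By \eqref{hit}, the function $h\cdot u(I^{-1}(\cdot),y)$ satisfies \eqref{pole} for $X'$ at the point $Iy$, with $E=\{e',Iy\}$. Lemma \ref{bocher} gives $h(Ix)\,u(x,y)=c(y)\,u'(Ix,Iy)$, which is \eqref{kk}.
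\end{proof}

\section{Rigidity and proof of the classification}\label{rigidity}

Lemma \ref{rec} settles the case of recurrent diffusions. In the other cases let $k,k'$ be the kernels of Proposition \ref{jumps} or \ref{green}. We record two of their properties.
\begin{itemize}
\item[(K1)] For compact $B$, the integral $\int_{pB}k(e,y)\,m(dy)$ stays bounded as $p\to\infty$.
\item[(K2)] There is no continuous homomorphism $\ell:G\to\R$ such that $\log k(e,\cdot)-\ell$ is bounded on $G_*$.
\end{itemize}
Property (K1) holds because $\nu(|y|>1)<\infty$, respectively because $U(e,pB)=U(p^{-1},B)$. For the Green function, (K2) follows from \eqref{blow}. For the jump kernel, a failure of (K2) would make the measure $e^\ell m$ finite. Left translations multiply this measure by the values of $e^{\ell}$, so we would get $\ell=0$ and $m(G)<\infty$. This is impossible since $G$ is not compact.

\subsection{A cross-ratio on $\widehat G$}

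Call a quadruple $(x,x';y,y')$ admissible if $\{x,x'\}\cap\{y,y'\}=\emptyset$. For an admissible quadruple in $G$ put
\[
[x,x';y,y']=\log\frac{k(x,y)\,k(x',y')}{k(x,y')\,k(x',y)}.
\]
For $p\in G$, the same formula with the kernel $k'(I(p^{-1}x),I(p^{-1}y))$ defines a continuous function of admissible quadruples in $\widehat G\setminus\{p\}$. By \eqref{kk} and left invariance, the two functions agree in $G\setminus\{p\}$. Every quadruple omits some $p$. So the cross-ratio extends continuously to all admissible quadruples in $\widehat G$.

Let $\mathcal A$ be the group of all homeomorphisms of $\widehat G$ that preserve the cross-ratio, with the topology of uniform convergence. It is a second countable topological group. It contains the left translations of $G$, which fix $\infty$, and the conjugates by $I$ of the left translations of $G'$, which fix $e$. Let $\Gamma\subset\mathcal A$ be the group that they generate. It is transitive, and the stabilizer of $\infty$ is transitive on $G$. So $\Gamma$ is two-transitive on $\widehat G$. Also, \emph{every element of $\Gamma$ is a Kelvin map from $X$ to $X$ outside a finite set.}

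By continuity of the cross-ratio, the limits
\[
\ell(y)=\lim_{x\to\infty}\log\frac{k(x,y)}{k(x,e)},\qquad \ell^*(x)=\lim_{y\to\infty}\log\frac{k(x,y)}{k(e,y)}
\]
exist and are continuous. By left invariance they are homomorphisms from $G$ to $\R$. The function $w(x,y)=\log k(x,y)-\ell^*(x)-\ell(y)$ satisfies
\begin{equation}\label{gauge}
[x,x';y,\infty]=w(x,y)-w(x',y),\qquad [x,\infty;y,y']=w(x,y)-w(x,y').
\end{equation}

\subsection{The group generated by translations and the inversion}

\begin{lemma}\label{proper}
Let $x_1,x_2,x_3\in\widehat G$ have disjoint closed neighbourhoods $F_1,F_2,F_3$. Then the set $\{g\in\mathcal A:\ gx_i\in F_i,\ i=1,2,3\}$ is compact.
\end{lemma}

\begin{proof}
Take a sequence $g_j$ in this set. Along a subsequence, the graphs of $g_j$ converge in the Hausdorff metric to a closed relation $\mathcal R\subset\widehat G\times\widehat G$. Both projections of $\mathcal R$ are onto. Moreover, $\mathcal R$ contains three pairs with distinct first coordinates and distinct second coordinates. If $\mathcal R$ is the graph of a bijection, then $g_j$ converges uniformly to a homeomorphism, which belongs to $\mathcal A$.

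Suppose that it is not. Replacing $g_j$ by $g_j^{-1}$ if necessary, we find $x$ such that $E_1=\mathcal R(x)$ has at least two points. Let $E_2$ be the closure of $\mathcal R(\widehat G\setminus\{x\})$. It also has at least two points. Both sets are closed and $E_1\cup E_2=\widehat G$. We claim that
\begin{equation}\label{split}
[p,p';r,r']=[r,r';p,p']=0
\end{equation}
for every admissible quadruple with $p,p'\in E_1$ and $r,r'\in E_2$. By continuity we may suppose that $r\in\mathcal R(y)$ and $r'\in\mathcal R(y')$ with $y,y'\ne x$. Then $(p,p';r,r')$ is the limit of the images under $g_j$ of quadruples converging to $(x,x;y,y')$. Since $[x,x;y,y']=[y,y';x,x]=0$, the claim follows.

By transitivity, the complement of any point in $\widehat G$ is homeomorphic to $G$, hence connected. Therefore $E_1\cap E_2$ contains at least two points. By two-transitivity we may suppose that these are $e$ and $\infty$. Now \eqref{split} gives $[e,\infty;y,y']=0$ whenever $y,y'\in G_*$ lie both in $E_1$ or both in $E_2$. By \eqref{gauge}, the function $w(e,\cdot)=\log k(e,\cdot)-\ell$ takes at most two values. This contradicts (K2).
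\end{proof}

We now use the theorem of Tits and Kramer \cite[Theorem 3.3]{Kra}. \emph{A locally compact, $\sigma$-compact group that acts continuously, effectively and two-transitively on a compact connected space with more than one point is a Lie group. The action of its identity component is equivalent either to that of some $\Gamma_N$ on $\widehat N$, or to that of ${\rm PSL}_{j+1}(\K)$ on the projective space $\K{\rm P}^j$, $j\ge2$.} For the octonions, $j=2$ and the group is $E_{6(-26)}$.

\begin{proposition}\label{group}
There are an Iwasawa group $N$ and a homeomorphism $\Psi:\widehat G\to\widehat N$, with $\Psi(e)=e$ and $\Psi(\infty)=\infty$, which conjugates $\Gamma$ to $\Gamma_N$. Every such $\Psi$ is a diffeomorphism from $G$ to $N$, turns the left translations of $G$ into isometries, and sends $m$ to a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
By Lemma \ref{proper}, $\mathcal A$ is locally compact, so it is a Lie group. Its subgroup $\Gamma$ is arcwise connected, hence analytic by Yamabe's theorem \cite{Yam}. Apply the theorem of Tits and Kramer to $\Gamma$ with its own Lie group topology. In the projective case, the transformation ${\rm diag}(2,1,\dots,1)$ fixes three points and its powers are not equicontinuous. This contradicts Lemma \ref{proper}. So $\Psi$ exists, and it can be normalized by two-transitivity.

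The group $G$ becomes a subgroup of $P$ acting simply transitively on $N$. An element of $P$ with ratio $r\ne1$ has a fixed point in $N$, by the contraction principle. So $G$ acts by isometries, which preserve Lebesgue measure. The continuous homomorphism $G\to P$ is smooth. Since $\Psi$ is the orbit map of $e$, it is a diffeomorphism.
\end{proof}

\subsection{Computation of the kernel}

We identify $G$ with $N$ by means of $\Psi$. In the next proposition $x^{-1}y$ is computed in $N$.

\begin{proposition}\label{form}
There are $c>0$ and $s,\theta\in\R$ such that $k(x,y)=c\,k_{s,\theta}(x^{-1}y)$.
\end{proposition}

\begin{proof}
Let $g\in P$. By \eqref{gauge}, the difference $w(gx,gy)-w(x,y)$ depends neither on $x$ nor on $y$. It defines a continuous homomorphism from $P$ to $\R$. This homomorphism vanishes on the compact group $M$, and on $N$, which lies in the commutator subgroup of $P$. Hence there is $s\in\R$ such that
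\[
w(x,y)=-s\log\|x^{-1}y\|+\phi(x^{-1}y),
\]
where $\phi$ is continuous on $N_*$ and invariant under $M$ and under dilations. We show that $\phi={\rm const}+\theta\eta$. This is clear for $N=\R$. For $N=\R^d$, $d\geq 2$, it follows from (F3). In the other cases $\sigma\in\Gamma$.

For the quaternions and the octonions, (F3) shows that $\phi(x)$ depends only on $|z|/\|x\|$. This quantity is preserved by $\sigma$, so $\phi\circ\sigma=\phi$. On the other hand,
\[
[e,\infty;y,y']=[\infty,e;\sigma y,\sigma y']=-[e,\infty;\sigma y,\sigma y'].
\]
By \eqref{gauge}, $\phi+\phi\circ\sigma$ is constant. So $\phi$ is constant.

For $\K=\C$ we have $\phi=\chi\circ\eta$, with $\chi$ continuous on $[-\pi/2,\pi/2]$. The identity $[x,e;y,\infty]=[\sigma x,\infty;\sigma y,e]$, together with \eqref{gauge}, (F1) and \eqref{angle}, gives
\[
\chi(\eta(x^{-1}y))-\chi(\eta(y))=\chi\big(\eta(x^{-1}y)+\eta(x)-\eta(y)\big)-\chi(\eta(x)).
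\]
Take $x=(0,i\tau)$ with $\tau>0$. Then $\eta(x)=-\pi/2$ and $q(x^{-1}y)=q(y)+i\tau$. So $\beta=\eta(y)$ and $\beta'=\eta(x^{-1}y)$ can be any numbers with $-\pi/2<\beta<\beta'<\pi/2$. Thus $\chi(\beta')-\chi(\beta)$ depends only on $\beta'-\beta$, and $\chi$ is affine.

We have proved that $e^{w(x,y)}=c\,k_{s,\theta}(x^{-1}y)$. In particular $w$ is invariant under $G$. So is $k$, hence $\ell^*=-\ell$. It remains to see that $\ell=0$. Otherwise take $p\in G$ with $\ell(p)>0$ and a closed ball $B$. Since $p$ acts as an isometry, $\|y\|\le Cj$ on $p^jB$. Hence, for large $j$,
\[
\int_{p^jB}k(e,y)\,m(dy)\ge c'\,e^{j\ell(p)}\,j^{-|s|}.
\]
This contradicts (K1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Assume (iv). By Lemma \ref{rec} we may exclude recurrent diffusions, and we identify $G$ with $N$ as above. We must show that $X$ is conformal stable.

\emph{The case of jumps.} The L\'evy measure $c\,k_{s,\theta}(y)\,dy$ is finite at infinity and integrates $|z|^2$ near $e$. So $\alpha=s-Q$ lies in $(0,2)$. Let $g\in P$ have ratio $r$. By Proposition \ref{form},
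\begin{equation}\label{Jhom}
J(f\circ g)=r^\alpha\,(Jf)\circ g.
\end{equation}
Now $g$ is a Kelvin map on the complement $O$ of a finite set. Comparing \eqref{J} with \eqref{Jhom}, we see that its multiplier is constant and that $\rho=r^\alpha$. By \eqref{K} and \eqref{dynkin},
\begin{equation}\label{Lhom}
L(f\circ g)(x)=r^\alpha\,Lf(gx)
\end{equation}
for $x\in O$ and $f\in C_c^\infty(gO)$. By \eqref{Jhom}, this also holds for any $f\in C_c^\infty(N)$ that vanishes near $gx$. So \eqref{Lhom} holds for all $f\in C_c^\infty(N)$ and $x\in O$, and for all $x\in N$ by continuity.

Thus $X$ is a L\'evy process on $N$ which is $M$-invariant and self-similar of index $\alpha$. If $N=\R$, it is strictly stable with jumps of both signs. Otherwise $L-cL_{\alpha,\theta}$ is a left-invariant differential operator, homogeneous of degree $\alpha\in(0,2)$. It is therefore zero or a horizontal vector field. It commutes with $M$, so it is zero by (F3).

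\emph{The case of transient diffusions.} By Proposition \ref{form}, $U(f\circ g)=r^{s-Q}(Uf)\circ g$ for $g\in P$ of ratio $r$. For $f\in C_c^\infty(N)$ we have $ULf=-f$, and $U$ is injective on $C_c(N)$. Hence \eqref{Lhom} holds with $\alpha=Q-s$. So $L$ is left-invariant on $N$, $M$-invariant and homogeneous.

The second order part of $L$ is non-zero, because $H=G$ has dimension at least two. Being homogeneous and non-negative definite, it involves either only horizontal or only central directions. In the second case $L$ has degree four and no first order part. Then $X$ stays in a coset of the centre, contrary to Lemma \ref{diff}. So $L$ has degree two, and its first order part is central. By (F3), the second order part is a multiple of $\Delta_N$, and the first order part vanishes unless $\K=\C$. This proves (v).

\emph{The last two statements.} The group attached to $X'$ is $I\Gamma I^{-1}$. Since $\sigma$ normalizes $\Gamma_N$, the map $\Psi'=\sigma\circ\Psi\circ I^{-1}$ has the properties required in Proposition \ref{group} for $X'$. The arguments above apply to it, and $I=\Psi'^{-1}\circ\sigma\circ\Psi$. Next, $\Psi$ is an isometry for the distance pulled back from $N$, which is left-invariant on $G$. Isometries between connected nilpotent Lie groups with left-invariant distances inducing their topologies are affine \cite[Theorem 1.2]{KL}. So $\Psi$ is an isomorphism if $G$ is nilpotent.

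\emph{The other implications.} Assume (v). Isometries of $N$ preserve Lebesgue measure, which thus corresponds to $m$. The triangle inequality gives $\|\Psi(x)\|\le C(1+|x|)$, so
\begin{equation}\label{growth}
m(B_r)\le C'(1+r)^Q.
\end{equation}
In particular $G$ is unimodular, and $\Psi(\widehat X)$ is the dual of $\Psi(X)$. Transporting Proposition \ref{suff} by $\Psi$ gives (i) and (ii). Finally \eqref{IP} implies \eqref{K}, so (i)$\Rightarrow$(iii)$\Rightarrow$(iv), and (ii)$\Rightarrow$(iv) with $X'=\widehat X$. \qed

\section{Applications}\label{appli}

\subsection{L\'evy processes in Euclidean space}

For $G=\R^n$ the map $\Psi$ is linear. We obtain a converse of the theorems of Kelvin, Riesz, Yor and Bogdan--\.Zak.

\begin{corollary}
Let $X$ be a L\'evy process in $\R^n$.
\begin{itemize}
\item[(i)] If $n\ge2$, then $X$ has IP, DIP or a Kelvin transform if and only if it is the image of an isotropic $\alpha$-stable process, $0<\alpha\le2$, under an invertible linear map.
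\item[(ii)] If $n=1$ and $X$ has jumps, then $X$ has one of these properties if and only if it is strictly stable with jumps of both signs.
\end{itemize}
\end{corollary}

Thus in dimension $n\geq2$ no inversion works for Brownian motion with non-zero drift, for relativistic stable processes, or for stable processes with independent coordinates and $\alpha<2$.

\begin{rem}
In \cite[Section 2.8]{ACGZ}, non-symmetric stable processes on the line are mentioned as having DIP but no known IP. Those with jumps of both signs have IP for $I(x)=-1/x$. This also follows from the DIP of \cite{Kyp,ACGZ2}, since the dual process is $-X$.
\end{rem}

\subsection{Sub-Laplacians}

For differential operators the result can be stated in the classical terms of harmonic functions.

\begin{corollary}
Let $L=\sum V_i^2$ be a left-invariant sub-Laplacian on a non-compact connected Lie group $G$ of dimension at least two. The following are equivalent.
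\begin{itemize}
\item[(i)] There are an inversion $I$ of $\widehat G$ and a positive continuous function $h$ on $G_*$ such that $h\cdot\varphi\circ I^{-1}$ is $L$-harmonic on $I(D)$ whenever $\varphi$ is $L$-harmonic on an open set $D\subset G_*$.
\item[(ii)] A diffeomorphism of $G$ onto an Iwasawa group $N$ carries $L$ to a multiple of $\Delta_N$.
\end{itemize}
If they hold and $G$ is nilpotent, then $G$ is an Iwasawa group.
\end{corollary}

\begin{proof}
Formula \eqref{cov} shows that (ii) implies (i). Assume (i) and let $X$ be the diffusion generated by $L$. If $D\Subset G_*$ is regular for the Dirichlet problem and $f\in C_c(G_*)$, apply (i) to the solution with boundary data $f\circ I$. It\^o's formula gives \eqref{K} for this $D$.

Regular sets form a base of the topology \cite{Bony}. So an arbitrary open set $D\Subset G_*$ has a locally finite cover by open sets $O_i\Subset D_i\Subset D$ with $D_i$ regular. From a point $x$, run the process until it leaves $D_i$, where $i$ is the first index with $x\in O_i$, and repeat. By continuity of paths these stopping times increase to $\tau_D$. Iterating \eqref{K} and passing to the limit, we get \eqref{K} for $D$.

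Now Theorem \ref{main} applies. The drift $b$ vanishes because $L$ is symmetric with respect to Haar measure.
\end{proof}

\subsection{Hyperbolic Brownian motion}

\begin{corollary}
No L\'evy process on a connected Lie group of exponential growth has IP, DIP or a Kelvin transform. This applies to Brownian motion on the hyperbolic space of any dimension $n\ge2$, to Brownian motion on any Riemannian symmetric space of non-compact type, and to the processes obtained from them by subordination.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and \eqref{growth}. On a symmetric space of non-compact type, the solvable part of the Iwasawa decomposition acts simply transitively by isometries and has exponential growth. The processes in question are L\'evy processes on this group.
\end{proof}

The question of Byczkowski recorded in \cite[Section 4.7]{ACGZ} therefore has a negative answer. No homeomorphism exchanging a point of hyperbolic space with infinity, radial or not, gives an inversion property or a Kelvin transform with a continuous multiplier.

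\begin{thebibliography}{99}

\bibitem{ACGZ} L.~Alili, L.~Chaumont, P.~Graczyk and T.~\.Zak, Space and time inversions of stochastic processes and Kelvin transform, \emph{Math. Nachr.} 292 (2019); arXiv:1704.00916.

\bibitem{ACGZ2} L.~Alili, L.~Chaumont, P.~Graczyk and T.~\.Zak, Inversion, duality and Doob $h$-transforms for self-similar Markov processes, \emph{Electron. J. Probab.} 22 (2017); arXiv:1601.08056.

\bibitem{AGZ} L.~Alili, P.~Graczyk and T.~\.Zak, On inversions and Doob $h$-transforms of linear diffusions, \emph{S\'eminaire de Probabilit\'es XLVII}, Springer, 2015; arXiv:1209.5322.

\bibitem{Baldi} P.~Baldi, Caract\'erisation des groupes de Lie connexes r\'ecurrents, \emph{Ann. Inst. H. Poincar\'e Sect. B} 17 (1981), 281--308.

\bibitem{BZ} K.~Bogdan and T.~\.Zak, On Kelvin transformation, \emph{J. Theoret. Probab.} 19 (2006), 89--120.

\bibitem{Bony} J.-M.~Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

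\bibitem{Bre} E.~Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \emph{Groups Geom. Dyn.} 8 (2014), 669--732.

\bibitem{CDKR} M.~Cowling, A.~H.~Dooley, A.~Kor\'anyi and F.~Ricci, $H$-type groups and Iwasawa decompositions, \emph{Adv. Math.} 87 (1991), 1--41.

\bibitem{CDKR2} M.~Cowling, A.~H.~Dooley, A.~Kor\'anyi and F.~Ricci, An approach to symmetric spaces of rank one via groups of Heisenberg type, \emph{J. Geom. Anal.} 8 (1998), 199--237.

\bibitem{CO} M.~G.~Cowling and A.~Ottazzi, Conformal maps of Carnot groups, \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015); arXiv:1312.6423.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FGMT} R.~L.~Frank, M.~d.~M.~Gonz\'alez, D.~D.~Monticelli and J.~Tan, An extension problem for the CR fractional Laplacian, \emph{Adv. Math.} 270 (2015); arXiv:1312.3381.

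\bibitem{FL} D.~Freeman and E.~Le Donne, Toward a quasi-M\"obius characterization of invertible homogeneous metric spaces, \emph{Rev. Mat. Iberoam.} 37 (2021); arXiv:1812.03313.

\bibitem{HN} J.~Hilgert and K.-H.~Neeb, \emph{Structure and Geometry of Lie Groups}, Springer, 2012.

\bibitem{Hor} L.~H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{KL} V.~Kivioja and E.~Le Donne, Isometries of nilpotent metric groups, \emph{J. \'Ec. polytech. Math.} 4 (2017); arXiv:1601.08172.

\bibitem{KS} A.~W.~Knapp and E.~M.~Stein, Intertwining operators for semisimple groups, \emph{Ann. of Math.} 93 (1971), 489--578.

\bibitem{Kor} A.~Kor\'anyi, Kelvin transforms and harmonic polynomials on the Heisenberg group, \emph{J. Funct. Anal.} 49 (1982), 177--185.

\bibitem{Kra} L.~Kramer, Two-transitive Lie groups, \emph{J. Reine Angew. Math.} 563 (2003), 83--113; arXiv:math/0106108.

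\bibitem{Kyp} A.~E.~Kyprianou, Deep factorisation of the stable process, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{Liao} M.~Liao, \emph{L\'evy Processes in Lie Groups}, Cambridge University Press, 2004.

\bibitem{Riesz} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem{Wang} J.~Wang, Conformal transforms and Doob's $h$-processes on Heisenberg groups, arXiv:1609.09851.

\bibitem{Yam} H.~Yamabe, On an arcwise connected subgroup of a Lie group, \emph{Osaka Math. J.} 2 (1950), 13--14.

\bibitem{Yor} M.~Yor, \`A propos de l'inverse du mouvement brownien dans $\R^n$ $(n\ge3)$, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 21 (1985), 27--38.

\end{thebibliography}

\end{document}
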